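# Circularizing pairs of quasiballs in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ntalampekos characterized the pairs of disjoint quasidisks that one quasiconformal map can send to round disks: a relative hyperbolic metric on one of the boundaries must be quasi-Möbius equivalent to the chordal metric. We solve the same problem in every dimension $n$, quantitatively and allowing tangency. For $n\ge3$ the planar criterion is not sufficient. The correct criterion is that the relative metric be quasi-isometric to a round sphere or to Euclidean space. In the plane we also reduce the criterion to a single inequality involving only cross ratios and covering numbers.

## 1. Introduction

Let $n\ge2$ and $m=n-1$, and let $\chi$ be the chordal metric on $\overline{\mathbb R}^n=\mathbb R^n\cup\{\infty\}$. Quasiconformal maps may reverse orientation. A *$K$-quasiball* is the image of a round ball under a $K$-quasiconformal homeomorphism of $\overline{\mathbb R}^n$. A *$K$-pair* is a pair $(U,V)$ of disjoint $K$-quasiballs whose closures have at most one common point. The pair is *circularizable* if a quasiconformal homeomorphism of $\overline{\mathbb R}^n$ maps both $U$ and $V$ to round balls.

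Put $U^*=\overline{\mathbb R}^n\setminus\overline U$ and $X=\partial V\setminus\overline U$. On $U^*$ we use Ferrand's Möbius invariant length element $\sigma(x)|dx|$ [F], where
$$\sigma(x)=\sup_{a,b\in\overline U}\frac{|a-b|}{|x-a|\,|x-b|}.$$
The *relative metric* is
$$d(x,y)=\inf_\gamma\int_\gamma\sigma\,ds,$$
where $\gamma$ ranges over the curves joining $x$ and $y$ in $U^*\setminus V$. For $n=2$, $\sigma$ is within a factor $4$ of the hyperbolic density of $U^*$, so $d$ is within that factor of the metric $d_{V,U}$ of [N1].

Let $M_R\subset\mathbb R^n$ be the sphere of radius $R$ about $0$, and let $M_\infty=\mathbb R^m\times\{0\}$. Both carry the Euclidean distance. A map $q$, not necessarily continuous, is an *$A$-quasi-isometry* if its image is $A$-dense and
$$A^{-1}d(x,y)-A\le|q(x)-q(y)|\le A\,d(x,y)+A.$$
We consider two conditions.

* **(QM)** The identity $(X,d)\to(X,\chi)$ is quasi-Möbius.
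* **(QI)** $(X,d)$ is quasi-isometric to $M_R$ for some $R\in(0,\infty]$.

### Previous results

In the plane, Ahlfors [A] characterized single quasidisks, and Herron [He] circularized relatively separated pairs. The general planar result is the following.

**Theorem N** (Ntalampekos [N1, Theorem 1.3]). *For $n=2$, a $K$-pair is circularizable if and only if (QM) holds, quantitatively.*

Luo and Ntalampekos [LN] have since characterized the planar tangent case dynamically, by parabolic germs.

For $n\ge3$, the annulus theorem of Sullivan [S] and Tukia–Väisälä [TV1] covers pairs with disjoint closures, with a bound that depends on their separation. I know of no earlier criterion for tangent or nearly tangent pairs when $n\ge3$. The proof of Theorem N maps the region between $U$ and $V$ conformally onto a strip or an annulus, which has no analogue in space.

### New results

**Theorem A.** *For every $n\ge2$, a $K$-pair in $\overline{\mathbb R}^n$ is circularizable if and only if it satisfies (QI) and (QM), quantitatively. Moreover:*

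1. *If $n=2$, then (QI) always holds, with a constant depending only on $K$.*
2. *If $n\ge3$, then (QI) alone is necessary and sufficient. An $A$-quasi-isometry $(X,d)\to M_R$ yields a circularizing map whose dilatation depends only on $n,K,A$, and not on $R$.*
3. *For every $n\ge3$ there is a pair that satisfies (QM) and is not circularizable.*

Thus Theorem N is the case $n=2$, which we quote. In higher dimensions the criterion depends only on the large-scale geometry of the abstract metric space $(X,d)$. No dimension is excluded.

**Corollary B.** *Let $n\ge3$, let $f:\mathbb R^m\to(0,\infty)$ be Lipschitz, and let $d_f$ be the length metric of $|dx|/f(x)$. The pair*
$$U=\{x_n>f(x_1,\dots,x_m)\},\qquad V=\{x_n<0\}$$
*is circularizable if and only if $(\mathbb R^m,d_f)$ is quasi-isometric to $\mathbb R^m$.*

*For $f(x)=(1+|x_1|)^\beta$ with $0\le\beta<1$, condition (QM) always holds, but the pair is not circularizable when $\beta\ge1/(n-1)$. For $n=3$ it is circularizable exactly when $\beta<1/2$.*

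Our last result strengthens Theorem N in the plane. Call $S\subset X$ *small* if
$$\chi(x,y)\chi(a,b)\le\chi(x,a)\chi(y,b)\qquad\text{for all }x,y\in S,\ a,b\in\overline U.$$
For an arc $\alpha\subset\partial V$, let $N(\alpha)\in\{1,2,\dots,\infty\}$ be the least number of small sets that cover $\alpha\cap X$.

**Theorem C.** *Let $n=2$. A $K$-pair is circularizable if and only if there is a constant $H$ with the following property. Whenever $x_1,\dots,x_4\in\partial V$ are in cyclic order and $\chi(x_1,x_2)\chi(x_3,x_4)\le\chi(x_2,x_3)\chi(x_4,x_1)$, the arcs $\alpha_i$ from $x_i$ to $x_{i+1}$ satisfy*
$$\min\{N(\alpha_1),N(\alpha_3)\}\le H\min\{N(\alpha_2),N(\alpha_4)\}.$$
*The statement is quantitative.*

In [N1] it is asked, with some doubt, whether pairs admit a cross-ratio criterion. Theorem C gives one, provided counting is allowed. By [N2, Theorem 1.1], uniformly pairwise circularizable families are simultaneously circularizable. Hence Ahlfors's condition and Theorem C together characterize quasiconformal images of Schottky sets in these terms.

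## 2. Quoted results

The letters $C,c$ denote positive constants that depend only on the data of the statement being proved. The notation $\simeq$ means comparability with such constants. We write $B(S,r)$ for the open $r$-neighborhood of a set $S$, and $\mathbb B$ for the unit ball. All of the following statements are quantitative.

**(F1)** [V2, H] In dimension at least $2$, quasiconformal self-maps of the sphere are quasi-Möbius, and those of Euclidean space are quasisymmetric. Quasisymmetric maps are quasi-Möbius. A quasi-Möbius map between bounded spaces is quasisymmetric if some three points, and their images, have mutual distances comparable to the respective diameters. A quasi-Möbius map between unbounded spaces is quasisymmetric if it sends $\infty$ to $\infty$.

**(F2)** [V1] A sequence of $K$-quasiconformal self-maps of $\overline{\mathbb R}^n$ that keeps three fixed points uniformly apart has a subsequence converging uniformly to a $K$-quasiconformal homeomorphism.

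**(F3)** (Tukia–Väisälä [TV2]) A quasi-Möbius homeomorphism between the boundaries of two quasiballs extends to a quasiconformal map of $\overline{\mathbb R}^n$ carrying one quasiball onto the other.

If the quasiballs lie in $\mathbb R^n$ and the boundary map is quasisymmetric in the Euclidean metric, the extension can be chosen to fix $\infty$. This is automatic in the unbounded case. The bounded case reduces to a quasisymmetric self-map of $\partial\mathbb B$. By (F2), its extension sends $\infty$ into a fixed compact subset of the exterior of $\mathbb B$. A uniformly quasiconformal diffeomorphism supported in the exterior moves that point back.

**(F4)** (Sullivan's deformation theorem [S], in the quantitative form of [TV1, §3]; see also [L]) Let $W\subset\mathbb R^\nu$ be open, where $\nu\ge2$. Let $E\subset W$ be compact and let $\varepsilon>0$. There is $\kappa>0$ such that, for every $K$, each $K$-quasiconformal embedding $u:W\to\mathbb R^\nu$ with $|u-\mathrm{id}|\le\kappa$ agrees on $E$ with a $K^*$-quasiconformal homeomorphism $\hat u$ of $\mathbb R^\nu$ satisfying
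$$\hat u=\mathrm{id}\text{ outside }W,\qquad|\hat u-\mathrm{id}|\le\varepsilon.$$
Here $K^*=K^*(W,E,\varepsilon,K)$, while **$\kappa$ does not depend on $K$**.

In its usual form, the theorem deforms $u$, within a compact subset of $W$, to an embedding $u_1$ that is close to the identity and equals it on $E$. Take $\hat u=u\circ u_1^{-1}$, extended by the identity.

**(F5)** (Heinonen–Koskela [HK, Theorems 5.7 and 3.13, Lemma 3.14]) Let $m\ge2$. A proper geodesic Ahlfors $m$-regular space with a weak $(1,1)$-Poincaré inequality is $m$-Loewner and linearly locally connected. The $m$-modulus of the curves crossing an annulus in such a space tends to $0$ uniformly as the ratio of the radii tends to $\infty$.

**(F6)** In hyperbolic $n$-space, a loop made of $j$ arcs of diameter at most $1$ bounds a continuous disk whose image is covered by $Cj$ unit balls. This is the coarse linear isoperimetric inequality [BH, III.H.2.7], applied to the inscribed geodesic polygon, with faces filled by geodesic cones.

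Finally, in any metric space write $d_{ij}$ for the distance from $x_i$ to $x_j$, and put
$$[x_1,x_2,x_3,x_4]=\frac{d_{13}d_{24}}{d_{14}d_{23}},\qquad\Delta(E,F)=\frac{\operatorname{dist}(E,F)}{\min\{\operatorname{diam}E,\operatorname{diam}F\}}.$$
If $x_1,x_3\in E$ and $x_2,x_4\in F$, the triangle inequality gives
$$[x_1,x_2,x_3,x_4]\le2\Delta(E,F)^{-1}+\Delta(E,F)^{-2}.\tag{1}$$

## 3. The relative metric

Put $\delta(x)=\operatorname{dist}(x,U)$. Then
$$\frac1{\delta(x)\,(1+2\delta(x)/\operatorname{diam}U)}\le\sigma(x)\le\frac2{\delta(x)}.\tag{2}$$
The upper bound is the triangle inequality. For the lower bound, take $a$ nearest to $x$ and $b$ with $|a-b|\ge\frac12\operatorname{diam}U$.

Let $k$ be the $\sigma$-length metric on all of $U^*$. It is the hyperbolic metric when $U$ is round.

Suppose that $\infty\in U$, and put $\tau(x,y)=|x-y|/\delta(x)$. Since $\delta$ is $1$-Lipschitz, (2) gives
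$$\log(1+\tau(x,y))\le k(x,y)\le d(x,y),\qquad\Big|\log\frac{\delta(x)}{\delta(y)}\Big|\le k(x,y).\tag{3}$$
The set $\mathbb R^n\setminus V$ is quasiconvex, being the closure of a uniform domain [GO]. Hence, on $U^*$ and on $U^*\setminus V$ respectively,
$$k\le C\tau\quad\text{and}\quad d\le C\tau\qquad\text{whenever }\tau\le c.\tag{4}$$
Since $X$ is connected, $d$ is a finite metric on $X$, and it induces the usual topology.

The planar quasisymmetry statement in the next lemma is due to [N1].

**Lemma 1.** *Let $f$ be a quasiconformal map of $\overline{\mathbb R}^n$, and use primes for the objects attached to $(fU,fV)$. There is a homeomorphism $\omega$ of $[0,\infty)$ with $\omega(r)\le C(1+r)$ such that*
$$k'(fx,fy)\le\omega(k(x,y)),\qquad d'(fx,fy)\le\omega(d(x,y)),$$
*and likewise for $f^{-1}$. The map $f:(X,d)\to(X',d')$ is a quasi-isometry and is quasisymmetric. All of this is quantitative.*

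*Proof.* Normalize so that $\infty\in U$ and $f(\infty)=\infty$. Then $f$ is $\eta$-quasisymmetric on $\mathbb R^n$. Taking $a\in\overline U$ with $f(a)$ nearest to $f(x)$, we get $\tau'(fx,fy)\le\eta(\tau(x,y))$.

With (3) and (4), this gives a modulus of continuity for $f$ in both metrics. Cutting an almost shortest curve into short pieces gives the bound $C(1+r)$. The same argument applies to $f^{-1}$. This produces $\omega$ and shows that $f$ is a quasi-isometry.

For quasisymmetry, take distinct $x,y,z\in X$ and put
$$r=d(x,z),\qquad s=d(x,y)/r,\qquad s'=d'(fx,fy)/d'(fx,fz).$$
If $r$ and $sr$ are both below a small constant $c_1$, then by (3) and (4), $s$ and $s'$ are comparable to the corresponding Euclidean ratios. So $s'\le C\eta(Cs)$.

Otherwise $r\ge c_1/\max\{1,s\}$ and $s'\le\omega(sr)/\omega^{-1}(r)$. The ratio $\omega^{-1}(r)/r$ has a positive lower bound on each interval $[r_0,\infty)$ with $r_0>0$. Hence $s'$ is bounded when $s$ is bounded. For $s\le1$, the cases $r\le s^{-1/2}$ and $r>s^{-1/2}$ give $s'\le C\max\{\omega(\sqrt s),\sqrt s\}$, which tends to $0$ with $s$. ∎

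When $V$ is round, let $d_0$ be the $\sigma$-length metric defined by curves lying in $X$.

**Lemma 2.** *If $V$ is round, then $d\le d_0\le C(n,K)\,d$.*

*Proof.* Normalize so that $V=\mathbb B$ and $\infty\in U$. Integrating over the shorter great-circle arc gives
$$d_0(x,y)\le2\pi\tau(x,y)\qquad\text{if }x,y\in X\text{ and }\tau(x,y)\le\tfrac12.\tag{5}$$
By (3) and (5), it suffices to prove $d_0(x,y)\le C(1+\ell)$ whenever $x,y\in X$ are joined in $U^*\setminus V$ by a curve $\gamma$ of $\sigma$-length $\ell$.

Let $\gamma'\subset\overline V\setminus\overline U$ be the reflection of $\gamma$ in $\partial V$. Its $\sigma$-length is at most $\ell$. Indeed, in a Möbius model where $V$ is a half-space, reflecting a point into $V$ does not decrease its distance to any point of $\overline U$.

Map $U^*$ onto a round ball by a $K$-quasiconformal map of $\overline{\mathbb R}^n$ and apply (F6). By Lemma 1, the loop $\gamma\cup\gamma'$ bounds a continuous disk $\Gamma:\overline{\mathbb D}\to U^*$ whose image is covered by $C(1+\ell)$ open sets of $k$-diameter at most $\log\frac32$. Parametrize it so that the two semicircles from $-1$ to $1$ trace $\gamma$ and $\gamma'$.

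The closed sets $D_1=\Gamma^{-1}(\overline V)$ and $D_2=\Gamma^{-1}(\overline{\mathbb R}^n\setminus V)$ cover the disk, and each contains an arc from $-1$ to $1$. We have $\check H^1(\overline{\mathbb D})=0$. By the Mayer–Vietoris sequence in Čech cohomology, every locally constant integer function on $D_1\cap D_2$ is a difference of such functions on $D_1$ and $D_2$. It therefore takes equal values at $\pm1$. So $\pm1$ lie in one component of the compact set $D_1\cap D_2=\Gamma^{-1}(\partial V)$.

The image of this component is a connected subset of $X$ containing $x$ and $y$, and it is covered by the open sets above. Hence it contains a chain from $x$ to $y$ with at most $C(1+\ell)$ steps, each with $\tau\le\frac12$. Now apply (5). ∎

By (3), $(X,d_0)$ is a proper geodesic space. It is compact if $\overline U\cap\overline V=\emptyset$. Otherwise the contact point lies at infinite distance.

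**Necessity in Theorem A.** A pair of round balls is Möbius equivalent to one with concentric or parallel boundaries. There $\sigma$ is constant on $X$ by symmetry. So $(X,d_0)$ is some $M_R$ with its length metric, and $d_0$ is within a factor $\pi/2$ of a multiple of the Euclidean distance. By Lemma 2, (QI) and (QM) hold for round pairs. By Lemma 1 and (F1), both conditions are quasiconformally invariant. ∎

**Part 1 of Theorem A.** Let $n=2$. By Lemma 1 we may assume that $V$ is round. Then $(X,d_0)$ is isometric to a line or to a circle with its length metric. Apply Lemma 2. ∎

## 4. A quasi-isometry forces the quasi-Möbius condition

We combine the discretization method of Kanai [K] and Coulhon–Saloff-Coste [CS] with a cross-ratio argument as in Bonk–Kleiner [BK].

**Proposition 3.** *Let $n\ge3$, let $V$ be round, and let $q:(X,d_0)\to M_R$ be an $A$-quasi-isometry, with $R$ sufficiently large in terms of $A$. Then the following hold, quantitatively.*

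* *The space $(X,d_0)$ with the measure $d\mu=\sigma^m\,d\mathcal H^m$ is Ahlfors $m$-regular.*
* *The identity $(X,d_0)\to(X,\chi)$ is quasi-Möbius.*
* *$(X,d_0)$ is quasisymmetrically homeomorphic to $M_1$ or $M_\infty$.*

*Proof.* Normalize so that $V=\mathbb B$ and $\infty\in U$. In this proof, balls in $X$ and gradients refer to $d_0$.

*Local geometry.* Since $R$ is large, $\operatorname{diam}(X,d_0)>2\pi$. By (2), $\delta<1$ somewhere on $X$, and so $\delta\le3$ on $X$.

By (3) and (5), the cap $\{y\in X:|y-x|<\delta(x)/10\}$ contains $B(x,c)$ and is $C$-bi-Lipschitz to the unit ball of $\mathbb R^m$. Also (3) gives $\mu(B(x,r))\le Ce^{2mr}$. Thus Ahlfors regularity holds up to any fixed scale. So does the weak Poincaré inequality, by chaining small balls along geodesics.

*Large scales.* Let $\{p_i\}$ be a maximal $1$-separated subset of $M_R$, and choose $x_i\in X$ with $|q(x_i)-p_i|\le A$. For a suitable $C_1$ the balls $B_i=B(x_i,C_1)$ cover $X$. Any fixed enlargements of them have bounded overlap. For $C\le r\le\operatorname{diam}X$, the number of indices $i$ with $x_i\in B(x,r)$ is comparable to $r^m$. Hence $\mu$ is Ahlfors $m$-regular.

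Let $u\in W^{1,1}_{\rm loc}(X)$, let $u_i$ be its mean on $B_i$, and put $e_i=\int_{B(x_i,C_2)}|\nabla u|\,d\mu$. For a suitable $C_2$, the local inequality gives
$$\int_{B_i}|u-u_i|\,d\mu\le Ce_i,\qquad|u_i-u_j|\le Ce_i\ \text{ if }|p_i-p_j|\le4.$$
Take a uniformly Lipschitz partition of unity $\{\zeta_i\}$ on $M_R$ subordinate to $\{B(p_i,2)\}$, and put $v=\sum u_i\zeta_i$. Then $|v-u_i|+|\nabla v|\le Ce_i$ on $B(p_i,1)$.

Given $x\in X$ and $r\ge c$, let $I=\{i:B_i\cap B(x,r)\ne\emptyset\}$. The balls $B(p_i,1)$ with $i\in I$ lie in one ball $B'\subset M_R$ of radius $Cr$. Let $a$ be the mean of $v$ on $B'$. The Poincaré inequality of $M_R$ yields
$$\int_{B(x,r)}|u-a|\,d\mu\le C\sum_{i\in I}e_i+C\int_{B'}|v-a|\le Cr\int_{B(x,Cr)}|\nabla u|\,d\mu.$$
So (F5) applies to $(X,d_0,\mu)$.

*Cross ratios.* A Möbius map identifies $X$ with $M_1$ or $M_\infty$. This gives $X$ a second metric, which has the chordal cross ratios and satisfies the conclusions of (F5). The two metrics are conformally related, so they give the same $m$-modulus.

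Suppose that $[x_1,x_2,x_3,x_4]$ is small in either metric. By symmetry assume $d_{13}\le d_{24}$, and put $D=\min\{d_{14},d_{23}\}$. The triangle inequality gives
$$[x_1,x_2,x_3,x_4]\ge\frac{d_{13}^2}{D(D+2d_{13})},\qquad d_{12},\,d_{14}\ge D-d_{13}.$$
So $D/d_{13}$ is large. Linear local connectivity gives continua $E\ni x_1,x_3$ and $F\ni x_2,x_4$ separated by an annulus about $x_1$ with a large ratio of radii. The curves joining $E$ to $F$ then have small modulus. By the Loewner property, $\Delta(E,F)$ is large in the other metric. By (1), the cross ratio is small there too.

Thus small cross ratios correspond in both directions, uniformly. Interchanging $x_1$ and $x_2$ inverts the cross ratio, so bounded cross ratios also correspond. Hence the identity is quasi-Möbius.

The last assertion follows from (F1). In the compact case, first compose with a Möbius map that sends three points of mutual $d_0$-distance at least $\frac12\operatorname{diam}X$ to three equally spaced points on a great circle. ∎

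## 5. Patching

Let $P$ be $M_R$ or $M_R\times\mathbb R$, with $R\ge100$ and $\nu=\dim P\ge2$. We use (F4) in the following uniform form.

$(*)$ *For $r,\varepsilon\in(0,1]$ there is $\kappa(\nu,r,\varepsilon)>0$ with this property. Let $E\subset B(p,3)\subset P$, and let $u:B(E,r)\to P$ be a $K$-quasiconformal embedding with $|u-\mathrm{id}|\le\kappa(\nu,r,\varepsilon)$. Then $u$ agrees on $E$ with a $K^*(\nu,r,\varepsilon,K)$-quasiconformal homeomorphism $\hat u$ of $P$ such that $|\hat u-\mathrm{id}|\le\varepsilon$.*

To see this, use orthogonal projection to the tangent space as a $2$-bi-Lipschitz chart on $B(p,10)$. Replace $E$ by the union of the closed cubes that meet it, from a fixed grid of cubes of diameter $r/4$. Let $W$ be the $r/4$-neighborhood of this union. Only finitely many such configurations occur, so (F4) gives uniform constants.

Now let $P'$ be a Riemannian $\nu$-manifold and let $q:P'\to P$ be any map. A *$(K,\varepsilon)$-section* on an open set $O\subset P$ is a $K$-quasiconformal embedding $g:O\to P'$ with $|q(g(x))-x|\le\varepsilon$ for all $x\in O$. The proof below follows the coloring scheme of [TV1, TV2].

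**Lemma 4.** *There is $\kappa_\nu\in(0,\frac14]$, depending only on $\nu$, with the following property. Suppose that for each $p\in P$ there is a $(K,\kappa_\nu)$-section $g_p$ on $B(p,10)$ whose image contains $q^{-1}(B(p,9))$. Let $S\subset P$, possibly empty, and let $G_0$ be a $(K,\kappa_\nu)$-section on $B(S,1)$.*

*Then there is a $K'(\nu,K)$-quasiconformal homeomorphism $G:P\to P'$ with $G=G_0$ on $S$ and $|q\circ G-\mathrm{id}|\le\frac14$.*

*Proof.* Take a maximal $1$-separated subset of $P$. Color it with $J=J(\nu)$ colors so that distinct points of one color are more than $20$ apart. Put $S_0=S$, and let $S_j$ be the union of $S_{j-1}$ and the balls $B(p,1)$ with $p$ of color $j$. Then $S_J=P$.

Put $r_j=4^{-j}$ and $\varepsilon_J=\frac14$. Going downward in $j$, define
$$\varepsilon_j'=\tfrac15\min\{\varepsilon_j,r_j\},\qquad\varepsilon_{j-1}=\min\{\varepsilon_j',\tfrac12\kappa(\nu,2r_j,\varepsilon_j')\}.$$
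Set $\kappa_\nu=\varepsilon_0$. We construct $(K_j,\varepsilon_j)$-sections $G_j$ on $B(S_j,r_j)$ with $G_j=G_{j-1}$ on $S_{j-1}$.

Let $p$ have color $j$. The embedding $u_p=g_p^{-1}\circ G_{j-1}$ is defined on $B(S_{j-1},4r_j)\cap B(p,4)$, and there
$$|u_p-\mathrm{id}|\le\kappa_\nu+\varepsilon_{j-1}\le2\varepsilon_{j-1}.$$
Apply $(*)$ with $E=B(S_{j-1},2r_j)\cap B(p,3)$ to obtain $\hat u_p$ within $\varepsilon_j'$ of the identity. Define
$$G_j=G_{j-1}\ \text{ on }B(S_{j-1},2r_j),\qquad G_j=g_p\circ\hat u_p\ \text{ on }B(p,3).$$
The definitions agree on overlaps. The dilatation of $G_j$ is bounded in terms of $\nu,K,K_{j-1}$, and $|q\circ G_j-\mathrm{id}|\le2\varepsilon_j'$.

Restrict $G_j$ to $B(S_j,r_j)$. If $G_j(x)=G_j(y)$, then $|x-y|\le4\varepsilon_j'<r_j$. So $x$ and $y$ lie in one of the defining pieces, and hence $x=y$. This completes the induction.

It remains to show that $G=G_J$ is onto. Given $z\in P'$, put $p=q(z)$. Then $z=g_p(x)$ for some $x$ with $|x-p|\le\frac14$. The embedding $u=g_p^{-1}\circ G$ moves points of $B(p,4)$ by at most $\frac12$. So the open set $u(B(p,3))$ meets the connected set $B(p,2)$, while its boundary does not. It therefore contains $x$, and $z\in G(P)$. ∎

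The next result replaces a quasi-isometry by a quasisymmetric homeomorphism. The local pieces come from compactness rather than from topological approximation theorems, so dimension $4$ causes no difficulty.

**Proposition 5.** *Let $m\ge2$. Let $Z$ be a metric space with an $\eta$-quasisymmetric homeomorphism $\phi:Z\to M_\rho$, where $0<\rho\le\infty$. Let $q:Z\to M_R$ be an $A$-quasi-isometry. If $R\ge R_0$, there is an $\eta'$-quasisymmetric homeomorphism $g:M_R\to Z$ with $|q\circ g-\mathrm{id}|\le C$. Here $R_0,\eta',C$ depend only on $m,\eta,A$.*

*Proof.* We claim that there are $K_1$ and $\Lambda\ge100$, depending only on $m,\eta,A$, with the following property. If $R\ge\Lambda^2$ and the metrics of $Z$ and $M_R$ are divided by $\Lambda$, then $q\circ\phi^{-1}$ has the local $(K_1,\kappa_m)$-sections required in Lemma 4.

Let $\phi^{-1}$ be $\eta_1$-quasisymmetric. Let $K_1$ bound the dilatation of $A^2\eta_1$-quasisymmetric homeomorphisms of $\mathbb R^m$. Suppose that the claim fails for a sequence $\Lambda_j\to\infty$, at points $p_j$. After rescaling, the radii $R_j$ tend to $\infty$, and $q_j$ has multiplicative constant $A$ and additive error $a_j=A/\Lambda_j\to0$.

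Choose $z_j\in Z_j$ with $|q_j(z_j)-p_j|\le a_j$. Since $Z_j$ is connected and its diameter tends to $\infty$, there is $w_j\in Z_j$ at distance $1$ from $z_j$. Dilate $M_{\rho_j}$ so that $|\phi_j(z_j)-\phi_j(w_j)|=1$. Quasisymmetry then forces $\rho_j\to\infty$.

Use stereographic coordinates on $M_{\rho_j}$ and $M_{R_j}$, centered at $\phi_j(z_j)$ and $p_j$, with isometric derivative at the center. For infinite radius, use translations. These coordinates are conformal, and their bi-Lipschitz constants on any bounded set tend to $1$.

Write $f_j=q_j\circ\phi_j^{-1}$ in these coordinates. The normalized quasisymmetric maps $\phi_j^{-1}$ are equicontinuous on bounded sets [H, Chapter 10]. Also $f_j(0)\to0$ and $a_j\to0$. By the Arzelà–Ascoli argument, a subsequence of $(f_j)$ converges locally uniformly to a continuous map $f:\mathbb R^m\to\mathbb R^m$.

The points $z_j,w_j$ show that $f$ is not constant. For distinct $x,y,z$ we have
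$$|f(x)-f(y)|\le A^2\eta_1\Big(\frac{|x-y|}{|x-z|}\Big)\,|f(x)-f(z)|.$$
So $f$ is a quasisymmetric embedding. It is proper, and it is open by invariance of domain. Thus it is a $K_1$-quasiconformal homeomorphism of $\mathbb R^m$.

For large $j$, the restriction of $f^{-1}$ to $B(p_j,10)$ is a $(K_1,\kappa_m)$-section, because $f_j\circ f^{-1}\to\mathrm{id}$ locally uniformly. Suppose that $q_j(z)\in B(p_j,9)$. Then $z$ is within $10A$ of $z_j$, so $\phi_j(z)$ stays in a fixed bounded set. By uniform convergence on that set, $f(\phi_j(z))\in B(p_j,10)$ for large $j$. So the image condition holds as well. This contradiction proves the claim.

Lemma 4, with $S=\emptyset$, now gives a quasiconformal homeomorphism $G:M_R\to M_\rho$. In the original scale, $g=\phi^{-1}\circ G$ satisfies $|q\circ g-\mathrm{id}|\le\Lambda$. By (F1), $g$ is quasi-Möbius. It is also a quasi-isometry, so the normalization in (F1) holds when $R$ is large or infinite. Hence $g$ is quasisymmetric. ∎

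The case of bounded $R$ is a form of the annulus theorem [S, TV1]. We derive the version we need.

**Lemma 6.** *Let $n\ge2$. If $\operatorname{diam}(X,d)\le D$, the pair is circularizable with dilatation depending only on $n,K,D$.*

*Proof.* By Lemma 1 we may assume $V=\mathbb B$ and $\infty\in U$. By (3), $\operatorname{dist}(U,V)\ge c$. After an inversion and a dilation, $U\subset\mathbb B$, $\operatorname{diam}U\ge1$, and the round ball $V$ misses $W=B(0,1+c)$. It suffices to make $U$ round by a map of bounded dilatation supported in $W$.

First ignore the bound. Write $U=\phi(\mathbb B)$ with $\phi$ quasiconformal on $\mathbb R^n$, and choose $p\in\mathbb B$ where $\phi$ has an invertible derivative. A diffeomorphism supported near $\overline{\mathbb B}$ shrinks $\mathbb B$ to $B(p,r)$. Its conjugate by $\phi$ is supported in $W$ and takes $U$ to $\phi(B(p,r))$. As $r\to0$, the maps
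$$x\mapsto r^{-1}D\phi(p)^{-1}\big(\phi(p+rx)-\phi(p)\big)$$
converge uniformly on $B(0,2)$ to the identity. So for small $r$, (F4) moves $\phi(B(p,r))$ to an ellipsoid by a quasiconformal map supported in $W$. A diffeomorphism supported in $W$ makes the ellipsoid round.

Now suppose that the least possible dilatations tend to $\infty$ for some sequence $U_j=\phi_j(\mathbb B)$, with each $\phi_j$ $K$-quasiconformal on $\mathbb R^n$. Along a subsequence, $\phi_j$ converges locally uniformly to a quasiconformal map $\phi$. Apply (F4) to $\phi_j\circ\phi^{-1}$ on $W$, with $E=\overline{\mathbb B}$. For large $j$ we obtain uniformly quasiconformal maps, supported in $W$, that take $\phi(\mathbb B)$ to $U_j$. The single quasiball $\phi(\mathbb B)$ can be made round by the previous paragraph. This is a contradiction. ∎

## 6. Sufficiency in Theorem A for $n\ge3$

Assume (QI). By Lemmas 1 and 2, we may assume that $V$ is round and that $q:(X,d_0)\to M_R$ is an $A$-quasi-isometry. All constants below depend only on $n,K,A$. By Lemma 6, we may assume that $R$ exceeds any such constant. We do so finitely many times.

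### Step 1. Normalization

Propositions 3 and 5 give a homeomorphism $g:M_R\to X$ that is a quasi-isometry for $d$ and is quasi-Möbius for $\chi$. If $R=\infty$, extend it by sending $\infty$ to the contact point. Extend $g$ to $\overline{\mathbb R}^n$ by (F3) and pull the pair back. By Lemma 1, we may now assume the following:

* $V$ is the exterior of $M_R$, or the lower half-space if $R=\infty$;
* $X=M_R$;
* the identity $(M_R,|\cdot|)\to(X,d)$ is a $C$-quasi-isometry.

### Step 2. We have $\delta\simeq1$ on $M_R$

Let $x\in M_R$, and choose $y\in M_R$ with $|x-y|=\min\{\delta(x)/2,R\}$. By (2), $d(x,y)\le\pi$, so $|x-y|\le C$. Since $R$ is large, $\delta(x)\le C$.

It follows that $\operatorname{diam}U\ge R$. By (2), $\sigma\ge1/(2\delta)$ on $U^*\cap B(M_R,1)$. Taking $y\in M_R$ with $|x-y|=1$, we obtain
$$C\ge d(x,y)\ge\tfrac12\log(1+1/\delta(x)).$$
So $\delta\ge c_0$ on $M_R$, for a constant $c_0\in(0,1)$.

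### Step 3. The set $Z=\partial U\cap\mathbb R^n$ lies in $B(M_R,C)$

Otherwise there are pairs $(U_j,V_j)$ as above, with the same constants, and points $z_j\in\partial U_j$ with $t_j=\operatorname{dist}(z_j,M_{R_j})\to\infty$. Since $U_j$ misses $V_j$, we have $t_j\le R_j$.

Apply the maps $x\mapsto(x-z_j)/t_j$. The rescaled spheres $\partial V_j$ have radius at least $1$ and distance $1$ from the origin. A subsequence converges to a round sphere $\Sigma\subset\overline{\mathbb R}^n$ with $0\notin\Sigma$. By Step 2, every point of $\Sigma$ is a limit of points of the rescaled $\partial U_j$.

Parametrize the rescaled $U_j$ as $\phi_j(\mathbb B)$ with uniformly quasiconformal maps $\phi_j$ of $\overline{\mathbb R}^n$. After precomposing with Möbius maps, three fixed points of $\partial\mathbb B$ have images converging to three distinct points of $\Sigma$. By (F2), a subsequence converges uniformly to a homeomorphism $\phi$.

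Then $\phi(\partial\mathbb B)\supset\Sigma\cup\{0\}$. This is impossible: by invariance of domain, a topological $m$-sphere cannot properly contain another.

### Step 4. A parametrization of $\partial U$ near the identity

By Steps 2 and 3, the nearest-point projection $Z\to M_R$ moves points a bounded distance and is a quasi-isometry. Also $Z$ is quasisymmetrically homeomorphic to $M_1$ or $M_\infty$, because $U$ can be made round by a map of bounded dilatation fixing $\infty$.

Proposition 5 gives a quasisymmetric homeomorphism $M_R\to Z$ that moves points by at most a constant $C_0$. By (F3), it extends to an $\eta$-quasisymmetric homeomorphism $F$ of $\mathbb R^n$ with $F(V^*)=U$, where $V^*=\overline{\mathbb R}^n\setminus\overline V$.

Use normal coordinates $(x,t)$, where $x\in M_R$ and $t$ is the signed distance to $M_R$, positive in $V^*$. They are uniformly bi-Lipschitz for $|t|\le R/2$. We claim that if $z=(x,t)$ with $|t|\le cR$, then $F(z)=(x',t')$ satisfies
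$$|x'-x|\le C_1(1+|t|),\qquad|\operatorname{arsinh}t'-\operatorname{arsinh}t|\le C_1.\tag{6}$$

Choose $y\in M_R$ with $|y-x|=|t|$. Then
$$|F(z)-F(x)|\le\eta(1)|F(y)-F(x)|\le\eta(1)(|t|+2C_0).$$
So, for small $c$, the point $F(z)$ lies in the coordinate range, and $|x'-x|+|t'|\le C(1+|t|)$.

Next choose $y\in M_R$ with $|y-x'|=|t|$. Since $|t|\le|z-x'|$,
$$|t|-2C_0\le|F(y)-F(x')|\le\eta(1)|F(z)-F(x')|\le\eta(1)(|t'|+C_0).$$
Thus $1+|t'|\simeq1+|t|$.

It remains to compare signs. If $t>0$, then $F(z)\in U$, so $t'>0$. Taking $t$ to be a large constant shows that $U$ meets the connected set
$$\Omega=\{z\in V^*:\operatorname{dist}(z,M_R)>C_0\}.$$
This set misses $\partial U$, so $\Omega\subset U$. If $t\le0$, then $F(z)\notin U$, and hence $t'\le C_0$. So either $t$ and $t'$ have the same sign, or both are bounded. This proves (6).

### Step 5. Cutting off $F$

The map $F$ need not be close to the identity at any Euclidean scale. By (6), however, it becomes close after a logarithmic change of the normal coordinate.

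Let $\kappa_n$ be the constant of Lemma 4. Put
$$L=2C_1/\kappa_n,\qquad t_0=\sinh(6L),\qquad\Lambda=2C_1(1+t_0)/\kappa_n,$$
and assume $R\ge100\Lambda$ and $cR\ge2t_0$. Define
$$T(x,t)=\big(x/\Lambda,\ L^{-1}\operatorname{arsinh}t\big)\in P:=M_{R/\Lambda}\times\mathbb R.$$
Write $s$ for the last coordinate of $P$. Then $T$ maps $\{|t|<t_0\}$ onto $\{|s|<6\}$, with a bi-Lipschitz constant independent of $R$.

Let $S=\{s=0\}\cup\{|s|\ge5\}$. On $B(S,1)$ define
$$G_0=TFT^{-1}\ \text{ on }\{|s|<1\},\qquad G_0=\mathrm{id}\ \text{ on }\{|s|>4\}.$$
By (6), $|G_0-\mathrm{id}|\le\kappa_n$. In particular the two parts have disjoint images, so $G_0$ is an embedding. Its dilatation is bounded in terms of $n,K,A$. The size of this bound does not matter, because $\kappa_n$ is independent of the dilatation.

Apply Lemma 4 with $P'=P$, $q=\mathrm{id}$ and $g_p=\mathrm{id}$. We obtain a quasiconformal homeomorphism $G$ of $P$ equal to $G_0$ on $S$. Let $\Psi=T^{-1}GT$ on $\{|t|<t_0\}$, and let $\Psi=\mathrm{id}$ elsewhere. This is a quasiconformal homeomorphism of $\overline{\mathbb R}^n$ with bounded dilatation. It equals $F$ on $M_R$, so it maps $\partial V$ onto $\partial U$. It also fixes some points of $\Omega\subset U\cap V^*$. Hence $\Psi(V^*)=U$.

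Finally, let $\vartheta$ be the identity outside $[-2t_0,c_0]$, and let it be affine on $[-2t_0,0]$ and on $[0,c_0]$ with $\vartheta(0)=-t_0$. The map $\Theta(x,t)=(x,\vartheta(t))$, extended by the identity, is $C$-bi-Lipschitz. It fixes $U$ by Step 2. It maps $V$ onto the round ball $\{t<-t_0\}$, which $\Psi$ fixes.

So $\Psi^{-1}\circ\Theta$ maps $U$ onto the round ball $V^*$ and maps $V$ onto a round ball. This proves part 2 of Theorem A. ∎

## 7. Proof of Corollary B and of part 3 of Theorem A

The set $U$ is the image of a half-space under a bi-Lipschitz shear, and $\overline U\cap\overline V=\{\infty\}$. Since $f$ is Lipschitz, $\delta\simeq f$ on $X=\mathbb R^m$. By (2) and Lemma 2, $d\simeq d_0\simeq d_f$. This metric is unbounded, so (QI) can hold only with $R=\infty$. The first assertion now follows from part 2 of Theorem A.

Let $f(x)=(1+|x_1|)^\beta$. Then $d_f$ is a large-scale version of a Grushin metric; the link between such metrics and quasiconformal Jacobians appears in [M]. We claim that
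$$d_f(x,y)\simeq\psi_x(r):=\frac r{(1+|x_1|+r)^\beta},\qquad r=|x-y|.\tag{7}$$
The lower bound holds because $f\le(1+|x_1|+r)^\beta$ on $B(x,r)$.

For the upper bound, assume $x_1\ge0$ and use the polygonal path through $x$, $x+2re_1$, $y+2re_1$, $y$. The middle segment has $d_f$-length at most $\psi_x(r)$. If $r\le(1+x_1)/2$, then $f\simeq(1+x_1+r)^\beta$ on the other two segments. If $r>(1+x_1)/2$, each of them has length at most $2\int_0^rs^{-\beta}ds\le C\psi_x(r)$. This proves (7).

Since $\psi_x(sr)\le\max\{s,s^{1-\beta}\}\,\psi_x(r)$, the identity between the Euclidean metric and $d_f$ is quasisymmetric. So (QM) holds.

For $r\ge1$, the Euclidean ball $B(0,r)\subset\mathbb R^m$ has $d_0$-diameter at most $Cr^{1-\beta}$. On the other hand,
$$\frac{\mu(B(0,r))}{r^{m(1-\beta)}}\ge c\,r^{m\beta-1}\int_0^{r/2}(1+s)^{-m\beta}\,ds.$$
For $\beta\ge1/m$ the right side tends to $\infty$. So $\mu$ is not Ahlfors $m$-regular, and (QI) fails by Proposition 3. Hence the pair is not circularizable. Since $1/m<1$ for $n\ge3$, this proves part 3 of Theorem A.

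Finally let $n=3$ and $\beta<1/2$. The length metric of $|x_1|^{-\beta}|dx|$ satisfies (7) with the term $1$ deleted, by the same proof. The two expressions are comparable when $|x_1|+r\ge1$, and both are at most $1$ otherwise. So this metric is quasi-isometric to $d_f$. By Romney–Vellis [RV] and Wu [W], the plane with this metric is bi-Lipschitz homeomorphic to $\mathbb R^2$ when $\beta<1/2$. So the pair is circularizable. ∎

## 8. Proof of Theorem C

**Covering numbers.** Normalize so that $\infty\in U$. Taking $b=\infty$ shows that a small set $S$ satisfies $|x-y|\le\delta(x)$ for all $x,y\in S$. Conversely, if $\operatorname{diam}S\le\frac13\inf_S\delta$, then the triangle inequality gives
$$\frac{|x-y|\,|a-b|}{|x-a|\,|y-b|}\le\frac23+\frac19<1,$$
so $S$ is small.

As in Lemma 1, a quasiconformal image $S'$ of a small set satisfies $\operatorname{diam}S'\le C\inf_{S'}\delta'$. It is therefore a union of boundedly many small sets. So quasiconformal maps change $N$ by a bounded factor.

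If $V$ is round, put $d\mu=\sigma\,ds$ on $X$. Small sets have bounded $\mu$-measure by (2). Arcs of $\mu$-measure at most $c$ are small by (3). Hence
$$N(\alpha)\simeq1+\mu(\alpha).\tag{8}$$

Below, $|\alpha|$ denotes Euclidean length, and
$$Q=\frac{\chi(x_1,x_2)\chi(x_3,x_4)}{\chi(x_2,x_3)\chi(x_4,x_1)}.$$

**Necessity.** Map the pair to one with concentric or parallel boundaries. The hypothesis $Q\le1$ becomes $Q\le C$. Applying (1) to $1/Q$ gives $\Delta(\alpha_2,\alpha_4)\le C$. Therefore
$$\min\{|\alpha_1|,|\alpha_3|\}\le\tfrac\pi2\operatorname{dist}(\alpha_2,\alpha_4)\le C\min\{|\alpha_2|,|\alpha_4|\}.$$
Here $\mu$ is a constant multiple of length, so (8) gives the inequality of the theorem.

**Sufficiency.** Make $V$ round. By (F1) and (8),
$$Q\le c\quad\Longrightarrow\quad\min\{\mu(\alpha_1),\mu(\alpha_3)\}\le C(1+\mu(\alpha_2)).$$
We first show that, in a suitable Möbius normalization, $\sigma\simeq1/\delta$ on $X$ and
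$$\mu(I)\le C(1+\mu(J))\qquad\text{for adjacent arcs }I,J\text{ with }|I|\le c|J|.\tag{9}$$
When $X$ is a circle we also require $|J|\le\pi/6$.

Suppose that the closures of $U$ and $V$ meet. Take $X=\mathbb R$. Then $\sigma\simeq1/\delta$ by (2). Choose $\alpha_1=I$, $\alpha_2=J$ and $x_4=\infty$. Then $Q=|I|/|J|$ and $\mu(\alpha_3)=\infty$, which gives (9).

Suppose that the closures are disjoint. By Lemma 6 we may assume $\mu(X)\ge100\pi$. Normalize so that $X$ is the unit circle and is divided into three arcs of equal length and equal $\mu$-measure. Each of these arcs contains a point with $\sigma\ge50$, and hence with $\delta\le1/25$. So $\operatorname{diam}U\ge1/2$ and $\delta\le3$ on $X$, and (2) gives $\sigma\simeq1/\delta$.

Now choose $\alpha_1=I$, $\alpha_2=J$, and $x_4$ with $|\alpha_3|=4\pi/3$. The arc $\alpha_3$ contains one of the three arcs, so $\mu(\alpha_3)\ge\mu(I)/3$. Also $\pi/3\le|\alpha_4|\le2\pi/3$, so $Q\le\pi|I|/|J|$. This gives (9).

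The term $1$ in (9) can be dropped. This is clear when $\mu(J)$ exceeds a small constant. Otherwise, since $\mu(J)\ge c\log(1+|J|/\delta(x_2))$, we have $|J|\le\delta(x_2)/2$. Then $\sigma\simeq\sigma(x_2)$ on $I\cup J$, and again $\mu(I)\le C\mu(J)$.

Iterating a bounded number of times shows that adjacent arcs of equal length have comparable $\mu$-measure. On the circle this first holds for lengths up to $\pi/12$. Every arc of length $\pi/12$ then has measure comparable to $\mu(X)$, which covers longer arcs.

Thus $\mu$ is doubling. By the Beurling–Ahlfors description of quasisymmetric maps of a line or circle (see [H]), the identity $(X,d_0)\to(X,|\cdot|)$ is quasisymmetric. Lemma 2 gives (QM), and Theorem N completes the proof. ∎
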